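\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\T}{^{\top}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Recurrent Events Analysis Under Arbitrary Visit Processes in Electronic Health Records}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In electronic health records, a time-dependent covariate is measured only when the patient visits, and patients often visit because the covariate has changed. Existing methods for recurrent events either rule out such visiting not at random or rely on a model for the covariate path. We show that the coefficients of the proportional rate model can be estimated at the $\sqrt n$ rate with no model for the visits, the covariate path or the distribution of the measurement error. The covariates must be recorded at the events, and the rate model must continue to hold given an earlier measurement. When that measurement comes from an earlier event, the rank condition for identification is the one required under continuous monitoring. The result extends to unmeasured subject-level confounding with feedback from events to covariates. In the proportional intensity model, we characterize the possible distributions of the record, find the information bound in closed form, and attain it without smoothness conditions. Assuming visiting at random, without a model, does not improve this bound.
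\end{abstract}

\section{Introduction}

Electronic health records (EHRs) follow large numbers of patients at little cost, but they contain a laboratory value or a vital sign only for the days on which the patient was seen. Some visits are scheduled on the basis of earlier results. Others occur because the patient feels unwell, and so depend on the present value of the very quantity that is about to be measured. The record seldom says which kind of visit took place. The recorded values are therefore a biased sample of the patients' histories, with a bias of unknown form.

The problem studied here was raised by \citet{sun}, who related serious infections after kidney transplantation to serum creatinine through the proportional rate model of \citet{lin}. The usual score for this model compares the covariate of a patient who has an event with the covariates of all patients at risk at that time. The first is in the record, because an event brings the patient to the clinic. The others are not.

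Carrying the last observation forward (LOCF) replaces the missing values by error-prone ones and biases the estimator \citep{prentice,li}. Joint models and corrected scores can accommodate some informative visits, at the price of a random effects model for the covariate path \citep{tsiatis,song17,yang}. Kernel methods avoid such a model when visits are noninformative \citep{cao,li}. \citet{sun} extended them to visiting at random (VAR), where visits follow a Cox-type model in the observed history. They also examined visiting not at random (VNAR). If the visit rate is proportional to $\exp\{\gamma_0\T Z(t)\}$, where $Z(t)$ is the current covariate, the unweighted kernel estimator of the event coefficient $\beta_0$ converges to $\beta_0-\gamma_0$. They observed that their two rate models do not identify the effect of a covariate that enters both, and left VNAR open. Later work on longitudinal outcomes treats the dependence on the current value as a sensitivity parameter \citep{yiu,smith,gao}. In discrete time, identification has been obtained from a shadow variable that is excluded from the missingness mechanism, together with a parametric response model or a completeness or range condition \citep{wang,limiao,diaz}. All of these approaches restrict the way in which visits arise.

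In this article, we estimate $\beta_0$ without such restrictions. The events are themselves a sample of person-time, and the model being fitted specifies their sampling rate. Weighting each event by its inverse relative risk must therefore remove all association between events and earlier measurements. We prove that only the true coefficient does so, and obtain a $\sqrt n$-consistent, asymptotically normal estimator (Theorem~\ref{t1}). In the leading cases, non-event visits may depend in any way on the covariate path, on the events and on unrecorded processes. A second estimator also allows an unmeasured subject-level confounder (Theorem~\ref{t2}). For the proportional intensity model we construct an estimator that uses the entire record (Theorem~\ref{t3}) and show that it is efficient (Theorem~\ref{t4}). The same lower bound holds under VAR if the dependence on the observed history is left unspecified.

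Several of the tools have been used before. Weighting points by their inverse intensity is due to \citet{stoyan}, and \citet{kresin} used it for parametric estimation. \citet{yiu} apply the same weight to visits, with its coefficient held fixed. Our moment equations are continuous-time relatives of the instrumental variable equations of \citet{mullahy} and \citet{wang}. Additive errors cancel from them as in \citet{huang} and \citet{songwang}, and the confounder is removed by the quasi-differencing of \citet{cham92} and \citet{wooldridge}. Comparisons of marks given a second point appear in \citet{schlather}. What is new, to our knowledge, is that these ideas give global identification and $\sqrt n$ inference with an unrestricted visit process and no completeness assumption, and that in the intensity model they exhaust the information in the record.

Section 2 sets out the model and the identity on which estimation rests. Section 3 presents the estimators and the four theorems. Section 4 works out two examples, and Section 5 discusses limitations. Regularity conditions and proofs are in the Appendix.

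\section{Model Setup}

We first describe the event model and the data, and explain why the marginal rate model alone cannot identify $\beta_0$. We then state the additional condition that we use and verify it for three standard classes of recurrent event processes.

\subsection{The recurrent event outcome model}

Subjects are followed on $[0,\tau]$. Let $N^*(t)$ count the events up to time $t$, let $Z(t)$ be a $p$-dimensional covariate process, and let $C$ be the end of follow-up. Write $R(t)=I(C\ge t)$ and $N(t)=N^*(t\wedge C)$. The proportional rate model is
\begin{equation}\label{rate}
E\{dN^*(t)\mid Z(t)\}=\mu_0(t)\exp\{\beta_0\T Z(t)\}\,dt ,
\end{equation}
with $\mu_0$ unspecified. When an event occurs at $t$, we observe $Y(t)=Z(t)+\epsilon(t)$. The error has an unknown distribution $F_t$ that does not depend on $Z(t)$ or on the past. The error may be zero, and it need not be centered, so it can also represent a shift of the marker caused by the event itself.

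A subject's \emph{record} consists of baseline data and finitely many dated entries: event visits, non-event visits and the end of follow-up. Entries may have arbitrary contents in a standard Borel space. Let $H(t)$ consist of $t$ and the part of the record strictly before $t$. If $O$ counts the non-event visits, VAR means that $E\{dO(t)\mid Z(t),H(t)\}=E\{dO(t)\mid H(t)\}$. We do not assume this.

Some addition to \eqref{rate} is then unavoidable. Let $Z$ be binary, constant in time and not recorded at entry, with $P(Z=1)=q\in(1/4,3/4)$. Let a subject with $Z=z$ be susceptible with probability $1/\{4P(Z=z)\}$. Susceptible subjects have events and non-event visits as independent unit Poisson processes, and the others never return. The law of the record does not depend on $q$, although \eqref{rate} holds with $e^{\beta_0}=(1-q)/q$.

\subsection{Anchor visits}

The analyst chooses a class of visits, which we call \emph{anchors}. The main choices are the entry visit and the event visits. Let $A$ be the counting measure of the anchors on $[0,\tau)$. Let $X(s)$ be the covariate value recorded at an anchor at $s$, after any change of treatment made at that visit. It may contain error. Let $\nu$ be Lebesgue measure plus a unit mass at zero, and write $E A(ds)=a(s)\nu(ds)$. We use $P_s$ and $E_s$ for probability and expectation given an anchor at $s$. Formally, $E\int\varphi(s)A(ds)=\int E_s\{\varphi(s)\}a(s)\nu(ds)$ for all nonnegative measurable processes $\varphi$.

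The \emph{anchor model} says that the rate model still holds after an anchor, and that the old measurement adds nothing to the current value:
\[
E_s\{dN(t)\mid Z(t),X(s),R(t)\}=R(t)\,g(s,t)\exp\{\beta_0\T Z(t)\}\,dt,\qquad t>s .
\]
The function $g$ is unspecified, so the occurrence of the anchor may itself predict later events. Including the measurement error, the precise assumption is that for $a\,d\nu$-almost every $s$ and all nonnegative $\varphi$,
\begin{equation}\label{anchor}
\begin{split}
&E_s\int_{(s,\tau]}\varphi\{X(s),t,Y(t)\}\,dN(t)\\
&\qquad=E_s\int_s^\tau R(t)g(s,t)e^{\beta_0\T Z(t)}\int\varphi\{X(s),t,Z(t)+\epsilon\}F_t(d\epsilon)\,dt .
\end{split}
\end{equation}
Each of the following models implies \eqref{anchor}. In the first two, the errors at events are drawn independently of everything else.

\begin{itemize}
\item[(M1)] \emph{External covariates and arbitrary dependence among events.} Suppose that \eqref{rate} holds conditionally on the whole path of $Z$, an entry measurement $X(0)$, and $C$. This is the proportional means form of the model. The entry visit is then an anchor, with $g(s,t)=\mu_0(t)$.

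\item[(M2)] \emph{An unrecorded risk process.} Let $\xi\ge0$ be any process independent of $(Z,C)$. Given $(\xi,Z,C)$, let $N^*$ be Poisson with intensity $\xi(t)e^{\beta_0\T Z(t)}$. Put $\mu_0(t)=E\xi(t)$ and $\mu_2(s,t)=E\{\xi(s)\xi(t)\}$. Given $(Z,C)$, single events and pairs of events have rates
\[
\mu_0(s)e^{\beta_0\T Z(s)}\quad\text{and}\quad \mu_2(s,t)e^{\beta_0\T Z(s)+\beta_0\T Z(t)} .
\]
Hence the event visits are anchors, with $X=Y$ and $g(s,t)=\mu_2(s,t)/\mu_0(s)$. Only these two rates were used. The same conclusion thus holds for any point process with first- and second-order rates that is independent of $(Z,C)$ and is thinned with retention probability proportional to $e^{\beta_0\T Z(t)}$.

\item[(M3)] \emph{Proportional intensity} \citep{ag}. Let the record be adapted to a filtration in which $Z$ is predictable, and let the events, marked by their values $y$, have compensator
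\begin{equation}\label{ag}
R(t)\mu_0(t)e^{\beta_0\T Z(t)}F_t\{dy-Z(t)\}\,dt .
\end{equation}
The covariates may respond to events, visits and treatments. A sum over the anchors before $t$ is predictable, so every class of visits satisfies \eqref{anchor} with $g(s,t)=\mu_0(t)$. Ending follow-up at the first event gives the Cox model for a survival time.
\end{itemize}

Models (M1) and (M2) say nothing about non-event visits. In (M3), these visits may follow any rule adapted to the filtration, including a deterministic one. Model (M3) does exclude risk factors for the events other than $Z$; Section 3.2 relaxes this.

Write $\kappa_t(\beta)=\int e^{-\beta\T\epsilon}F_t(d\epsilon)$. For any bounded $f$, \eqref{anchor} gives
\begin{equation}\label{key}
E_s\big[f\{X(s)\}e^{-\beta\T Y(t)}dN(t)\big]
=\kappa_t(\beta)g(s,t)\,E_s\big[f\{X(s)\}R(t)e^{(\beta_0-\beta)\T Z(t)}\big]dt .
\end{equation}
The left side involves recorded values only. At $\beta=\beta_0$, the weighted event rate among subjects at risk does not depend on $X(s)$. At any other $\beta$ a factor $e^{(\beta_0-\beta)\T Z(t)}$ remains. For $t$ just after $s$, this factor is correlated with $(\beta_0-\beta)\T X(s)$, whatever the dynamics of $Z$. This is why no completeness condition is needed.

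\section{Model Estimation}

\subsection{Estimation under an arbitrary visit process}

We eliminate $g$ and $\kappa_t$ by comparing subjects who have anchors at nearly the same time. Divide $[0,\tau)$ into the cell $\{0\}$ and intervals of equal length $h$. Let $K_h(s,s')$ be the reciprocal of the $\nu$-measure of the cell when $s$ and $s'$ lie in the same cell, and zero otherwise. For subjects $i\ne j$ and $u,v\in[0,\tau]$, define
\begin{equation}\label{psi}
\begin{split}
\psi_{ij}(\beta;u,v)=\iiint &I(s\le u,\ s\vee s'<t\le v)K_h(s,s')\{f_i(s)-f_j(s')\}\\
&\times Q_j(t)\,dW_i(t)\,A_i(ds)A_j(ds'),
\end{split}
\end{equation}
where
\begin{equation}\label{choice1}
f(s)=X(s),\qquad dW(t)=e^{-\beta\T Y(t)}dN(t),\qquad Q(t)=R(t).
\end{equation}
This is a finite sum over recorded visits. Put $\Psi_n(\beta)=\{n(n-1)\}^{-1}\sum_{i\ne j}\psi_{ij}(\beta)$. Let $\widehat\beta$ minimize $\|\Psi_n(\beta)\|$ over a compact set $\cB$, where $\|\cdot\|$ is the $L_2$ norm in $(u,v)$.

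\begin{theorem}\label{t1}
Under the anchor model \eqref{anchor} and conditions (A1)--(A6) in the Appendix, $\beta_0$ is identified by the law of the record, and $\sqrt n(\widehat\beta-\beta_0)$ converges in distribution to $N(0,\Sigma)$. The matrix $\Sigma$ does not depend on the choice of $h$. It is given in the Appendix, together with a consistent estimator.
\end{theorem}

Any $h$ with $nh\to\infty$ and $nh^2\to0$ may be used. When the entry visit is the only anchor, $h$ plays no role. With entry or event anchors, none of the conditions concerns the other visits.

The rank condition (A5) asks that
\begin{equation}\label{Gamma}
\Gamma=\int\Var_s\{Z(s+)\}\,a(s)\nu(ds)
\end{equation}
be positive definite. Suppose that the anchors are the events and that $Z$ does not jump at them. In (M2) and (M3), $\Gamma$ is then the limit of the negative derivative of the complete-data score of \citet{lin}. If $\Gamma$ is singular, some combination $\delta\T Z(t)$ is nonrandom among the subjects at risk and can be absorbed into the baseline rate. In this case, therefore, \emph{$\beta_0$ is identified from the record if and only if it is identified under continuous monitoring}. This includes the effects of covariates that drive both the events and the visits.

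\subsection{Estimation with unmeasured confounding}

Patients also differ in lasting, unrecorded ways that affect their events, their visits and their covariates together. Let $U>0$ be an unobserved subject-level factor. The \emph{confounded anchor model} is \eqref{anchor} with an extra factor $U$ inside the expectation on the right, and with $\varphi$ allowed to depend on $C$ as well. The joint distribution of $U$, $C$, the covariates and the visits is unspecified.

For example, this model holds if \eqref{ag} is multiplied by $U$ and the filtration contains $(U,C)$ at time zero. That allows confounding, VNAR, measurement error and feedback from events to covariates at once. It also holds if the rates in (M1) or (M2) are taken conditionally on $U$ and multiplied by it, with $\xi$ independent of $(U,Z,C)$.

To remove $U$, we compare the weighted events at time $t$ with later weighted events, in place of time at risk. For $c\in[0,\tau]$ and $\omega\in[-1,1]^p$, replace \eqref{choice1} by
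\begin{equation}\label{choice2}
f(s)=e^{\omega\T X(s)},\qquad dW(t)=I(t\le c\le C)e^{-\beta\T Y(t)}dN(t),\qquad Q(t)=\int_{(t,\tau]}dW .
\end{equation}
Let $\widehat\beta_U$ minimize $\|\Psi_n(\beta)\|$ over $\cB$, where the $L_2$ norm is now taken in $(u,v,c,\omega)$.

\begin{theorem}\label{t2}
Under the confounded anchor model and conditions (A1)--(A4), (A6) and (A7) in the Appendix, all conclusions of Theorem~\ref{t1} hold for $\widehat\beta_U$.
\end{theorem}

Time-constant covariates are absorbed into $U$, so $Z$ must now vary within subjects. Condition (A7) is a form of regression to the mean: patients seen at an extreme of the covariate range do not all stay there. For a single binary covariate measured without error, it holds as soon as both values occur at the anchors and the value can change during later follow-up. For an exactly measured categorical covariate with the usual dummy coding, it holds if every category occurs and can be followed by every other.

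\subsection{Efficient estimation}

Under (M3), the whole record can be used. Put $\lambda(t)=\kappa_t(\beta_0)\mu_0(t)$. By \eqref{ag},
\[
dM(t)=e^{-\beta_0\T Y(t)}dN(t)-R(t)\lambda(t)\,dt
\]
defines a martingale that involves no unrecorded covariate value. Let $m(t)\in\mathbb R^p$ and $w(t)>0$ be bounded functions of $H(t)$, and define
\begin{equation}\label{score}
S_n(\beta)=\sum_i\int_0^\tau w_i(t)\left\{m_i(t)-\frac{\sum_jR_j(t)w_j(t)m_j(t)}{\sum_jR_j(t)w_j(t)}\right\}e^{-\beta\T Y_i(t)}dN_i(t).
\end{equation}
The factors that multiply $e^{-\beta\T Y_i(t)}dN_i(t)$ sum to zero over each risk set. Hence $S_n(\beta_0)$ is a sum of martingale integrals and has mean zero for every $n$, $m$ and $w$.

One choice gives a simple repair of LOCF. Let $m(t)$ be the last recorded value and $w(t)=e^{\beta\T m(t)}$. Then \eqref{score} is the LOCF partial likelihood score, with each event reweighted by $\exp[-\beta\T\{Y(t)-m(t)\}]$. This single weight makes the score exactly unbiased, whatever the visit process.

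To describe the best choice, let $\widetilde\epsilon$ be an independent draw from $e^{-\beta_0\T\epsilon}F_t(d\epsilon)/\kappa_t(\beta_0)$, and let $\pi_t$ be the conditional distribution of $Z(t)+\widetilde\epsilon$ given $H(t)$. The predictable processes of the record's own filtration are the measurable functions of $H(t)$. Conditioning \eqref{ag} on $H(t)$ therefore shows that, in this filtration, the marked events have compensator
\begin{equation}\label{obs}
R(t)\lambda(t)e^{\beta_0\T y}\pi_t(dy)\,dt .
\end{equation}
From now on, let
\[
m(t)=\int y\,\pi_t(dy),\qquad \frac1{w(t)}=\int e^{-\beta_0\T y}\pi_t(dy),\qquad
\bar m(t)=\frac{E\{R(t)w(t)m(t)\}}{E\{R(t)w(t)\}},
\]
and put $b(t)=w(t)\{m(t)-\bar m(t)\}$. This has the form of the optimal instrument of \citet{cham87}. With $x^{\otimes2}=xx\T$, define
\begin{equation}\label{info}
S=\int_0^\tau b(t)\,dM(t),\qquad
\cI=E\int_0^\tau R(t)w(t)\{m(t)-\bar m(t)\}^{\otimes2}\lambda(t)\,dt .
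\end{equation}
If measurements are exact and the record determines $Z(t)$, then $\cI$ is the usual partial likelihood information.

We estimate $m$ and $w$ by sample splitting \citep{schick}. Let $\cP_1,\cP_2,\ldots$ be nested finite partitions of the space of histories that generate its Borel $\sigma$-field, with $|\cP_n|=o(n)$. Divide the subjects into two halves. On the first half, compute the estimator $\widetilde\beta$ of Section 3.1. On each cell of $\cP_n$, set
\[
\widehat m=\frac{\sum Ye^{-\widetilde\beta\T Y}}{\sum e^{-\widetilde\beta\T Y}},\qquad
\widehat w=\frac{\sum e^{-\widetilde\beta\T Y}}{\sum e^{-2\widetilde\beta\T Y}},
\]
where the sums run over first-half events whose history lies in the cell. If there are none, set $\widehat m=0$ and $\widehat w=1$. Form \eqref{score} from the second half with $\widehat m$ and $\widehat w$, and take one Newton step from $\widetilde\beta$. Exchange the two halves, and let $\widehat\beta_E$ be the average of the two results.

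\begin{theorem}\label{t3}
Under (M3) and conditions (A1)--(A6) for some class of anchors, $\cI$ is nonsingular and
\[
\sqrt n(\widehat\beta_E-\beta_0)=\cI^{-1}n^{-1/2}\sum_{i=1}^n\int_0^\tau b_i\,dM_i+o_p(1),
\]
which converges in distribution to $N(0,\cI^{-1})$.
\end{theorem}

No smoothness of $m$, $w$ or $\mu_0$ is required. With entry or event anchors, neither is any moment of the number of non-event visits. The proof applies to any other learner that is mean-square consistent for $m$ and $w$, provided that $\widehat m$, $\widehat w$ and $1/\widehat w$ are bounded. Clinical notes or images can thus be used to predict the covariate. The negative derivative of \eqref{score}, divided by the number of subjects used, estimates $\cI$ consistently.

With exact measurements, \eqref{obs} has a further consequence. Once $\beta_0$ is known, it determines $\pi_t$, the conditional distribution of the unobserved $Z(t)$, for subjects at risk. If non-event visits have an intensity, their marked compensator is $r(t,y)\pi_t(dy)dt$, where $r(t,y)$ is the visit rate given $H(t)$ and $Z(t)=y$. The VNAR mechanism $r$ is therefore identified with no restriction on its form.

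The last theorem shows that nothing more can be extracted from the record. Here (M3) is understood with bounded covariates and no restriction on their paths. A loss function is bowl-shaped if it is nonnegative and its sublevel sets are convex and symmetric about zero.

\begin{theorem}\label{t4}
(a) Consider any law of the record under which the marked events have a compensator of the form \eqref{obs}, for some coefficient $\beta$, some bounded nonrandom $\lambda$, and probability distributions $\pi_t$ that depend on $H(t)$ and lie on a fixed bounded set. This law is generated by (M3) with coefficient $\beta$ and exact measurement at events. If the non-event visits have compensator $r(t,y)\pi_t(dy)dt$, with $r$ a bounded function of $(H(t),y)$, then they too can be taken to measure the covariate exactly.

(b) Under the conditions of Theorem~\ref{t3}, there are laws $P_\eta$ of the record, for $\eta$ near $0\in\mathbb R^p$, such that $\eta=0$ gives the true law and $P_\eta$ is generated by (M3) with coefficient $\beta_0+\eta$. For all estimators $\check\beta_n$ and every bowl-shaped loss $\mathcal L$,
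\begin{equation}\label{lam}
\sup_{c>0}\ \liminf_{n\to\infty}\ \sup_{|\eta|\le c/\sqrt n}E_\eta\,\mathcal L\{\sqrt n(\check\beta_n-\beta_0-\eta)\}\ \ge\ E\,\mathcal L\{N(0,\cI^{-1})\}.
\end{equation}
The estimator $\widehat\beta_E$ is regular along this family, and is therefore efficient.

(c) Let each record contain, in addition, a baseline variable that is uniform on $(0,1)$. Then \eqref{lam} also holds when the inner supremum runs over the mechanisms that satisfy VAR, satisfy (M3) with coefficient $\beta_0+\eta$, and give the rest of the record the law $P_\eta$, for some $|\eta|\le c/\sqrt n$.
\end{theorem}

The estimator $\widehat\beta_E$, computed without the added variable, attains the bound in (c) as well. In this local minimax sense, VAR by itself gives no gain in precision. Any gain must come from a model for the dependence on the history, such as the Cox-type visit model of \citet{sun}. Part (c) uses very irregular dependence on the baseline variable, following the idea of \citet{robins}.

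\section{Examples}

\subsection{Visits driven by current values and a latent process}

In the simulation design of \citet{sun}, there are three bounded, independent covariates, and censoring is independent and uniform on $[0,5]$. The events follow (M2), with $\xi(t)$ equal to $t$ times a smooth process that is bounded above and away from zero. Non-event visits depend on the last recorded covariates, the current covariates and the same latent process. In the four VNAR scenarios, Table 2 of their arXiv version reports absolute biases of $0.30$ to $0.40$ for the affected coefficients, with coverage between $16\%$ and $64\%$.

Take the events as anchors and $\tau<5$. The event intensity is bounded, $g$ is positive for $t>0$ and smooth, and $\Gamma$ is positive definite. Theorem~\ref{t1} therefore applies in all ten of their scenarios. The distribution of $\widehat\beta$ does not depend on any parameter of the visit process.

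\subsection{The cost of intermittent observation}

Let $Z$ be a stationary two-state Markov chain with variance $\sigma^2$ and correlation $e^{-\theta|t-s|}$, measured exactly at entry and at every visit. Let $\beta_0=0$, and suppose that there is no censoring. Let events and non-event visits be independent Poisson processes with rates $\mu$ and $\rho$, independent of $Z$. The time $D_t$ since the last visit is the minimum of $t$ and an exponential variable with rate $\mu+\rho$. From \eqref{info},
\[
\cI=\mu\sigma^2\int_0^\tau Ee^{-2\theta D_t}dt\ \ge\ \mu\sigma^2\tau\,\frac{\mu+\rho}{\mu+\rho+2\theta}.
\]
Continuous monitoring gives information $\mu\sigma^2\tau$. The relative efficiency of $\widehat\beta_E$ is thus at least $(\mu+\rho)/(\mu+\rho+2\theta)$.

Visits are noninformative here, so the kernel estimator is also valid. By the Appendix of \citet{sun}, its influence function is $(\mu\sigma^2\tau)^{-1}\int(Z-EZ)\{dN-(\mu/\rho)dO\}$, and its relative efficiency is $\rho/(\mu+\rho)$. Hence $\widehat\beta_E$ is at least as precise whenever $\mu(\mu+\rho)\ge2\theta\rho$, although it makes no use of the visits being noninformative. For a rapidly changing covariate the comparison is reversed.

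\section{Discussion}

When covariates are recorded at the events, a model for the events can replace all assumptions about why patients visit. The rate coefficients are identified and $\sqrt n$-estimable under VNAR, with measurement error of unknown distribution and, under (A7), with an unmeasured subject-level confounder. In the intensity model, the role of non-event visits is to predict the current covariate, and they can do so however they were selected.

The anchor model is stronger than the marginal model \eqref{rate}, as any identifying assumption must be. It fails if an earlier covariate value has an effect that has been left out of $Z(t)$, or if there is an unmeasured confounder that changes over time. Theorem~\ref{t2} conditions on the end of follow-up, and so does not cover death caused by the events. Efficiency has been established only under (M3). The results are asymptotic, and the finite-sample behavior of the estimators remains to be studied. With event anchors alone, all information comes from subjects who have at least two events.

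\appendix
\begin{center}\textbf{APPENDIX}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following regularity conditions are used. Statements about $s$ hold $a\,d\nu$-almost everywhere.
\begin{itemize}
\item[(A1)] Subjects are independent and identically distributed, each defined on a standard Borel space, and $Z$ is jointly measurable. The values of $Z$ and $X$ and the supports of the $F_t$ lie in a fixed bounded set. Also $P(C\ge\tau)>0$, and $\beta_0$ is interior to the compact convex set $\cB$.
\item[(A2)] $P_s(C>s)=1$. There is a random vector $Z(s+)$ such that $r^{-1}\int_s^{s+r}E_s|Z(t)-Z(s+)|dt\to0$ as $r\downarrow0$, and $E_s\{X(s)-Z(s+)\mid Z(s+)\}$ is nonrandom.
\item[(A3)] The measure $E\{L^3A(ds)\}$ has a bounded $\nu$-density, where $L=1+U+A([0,\tau))+N(\tau)$. Outside Theorem~\ref{t2}, $U=1$.
\item[(A4)] The function $g$ is positive and bounded, and the total variation of $g(\cdot,t)$ on $(0,t)$ is bounded uniformly in $t$.
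\item[(A5)] The matrix $\Gamma$ in \eqref{Gamma} is positive definite.
\item[(A6)] $nh\to\infty$ and $nh^2\to0$.
\item[(A7)] For each $\delta\ne0$, the following holds on a set of triples $s<t<c$ of positive $a(s)\nu(ds)\,dt\,dc$ measure. First, $P_s(C\ge c)>0$; let $\widetilde E$ denote expectation under $P_s$ reweighted in proportion to $UI(C\ge c)$. Second, under this law $\delta\T Z(s+)$ and $\delta\T Z(t)$ lie in an interval $[l_1,l_2]$. Third, the essential infimum and supremum of $\widetilde E\{\delta\T Z(s+)\mid X(s)\}$ are $l_1$ and $l_2$, whereas $\widetilde E\{\delta\T Z(t)\mid X(s)\}$ is bounded away from at least one of them.
\end{itemize}
The limit in (A2) exists whenever the paths have right limits. With entry or event anchors, (A3) holds whenever $U$ and the event intensity are bounded. The variation condition in (A4) is void in (M1) and (M3). We write $\lesssim$ for an inequality up to a constant that does not depend on $n$.

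\section*{Proof of Theorems \ref{t1} and \ref{t2}}

We treat the two estimators together, except in the identification step. Let $R^*(t)=R(t)$ in case \eqref{choice1} and $R^*(t)=UI(t\le c\le C)$ in case \eqref{choice2}.

\emph{Step 1: the limit of $\Psi_n$.} For $k=0,1$ and $s<t$, define
\[
\alpha_k(s,t)=a(s)E_s\{f(s)^kQ(t)\},\qquad \gamma_k(s,t)\,dt=a(s)E_s\{f(s)^kdW(t)\},
\]
where $f^0=1$ and $f^1=f$. Set both functions to zero for $s\ge t$. By \eqref{key} and its confounded version,
\begin{equation}\label{gam}
\gamma_k(s,t)=a(s)\kappa_t(\beta)g(s,t)E_s\{f(s)^kR^*(t)e^{(\beta_0-\beta)\T Z(t)}\}.
\end{equation}
These functions and their derivatives in $\beta$ are bounded, by (A1), (A3) and (A4). Let a bar denote the $\nu$-average, in the first argument, over the cell containing $s$. By the Lebesgue differentiation theorem, the cell averages of a bounded function converge to it $\nu(ds)dt$-almost everywhere. Independence of the subjects gives
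\[
E\psi_{12}(\beta)=\iint I(s\le u,t\le v)(\gamma_1\bar\alpha_0-\gamma_0\bar\alpha_1)(s,t)\,dt\,\nu(ds),
\]
and this converges in norm to
\[
\Psi(\beta)=\iint I(s\le u,t\le v)(\gamma_1\alpha_0-\gamma_0\alpha_1)(s,t)\,dt\,\nu(ds).
\]
Note that $\Psi$ is determined by the law of the record.

On $\cB$, the kernel $\psi_{ij}$ and its first two derivatives are bounded by a constant times $\Xi_{ij}=L_iL_j\iint K_h\,dA_i\,dA_j$. By (A3) and the Cauchy--Schwarz inequality,
\begin{equation}\label{env}
E(\Xi_{12}\mid\text{subject }1)\lesssim L_1A_1([0,\tau)),\qquad
E\Xi_{12}^2\le E\Big(L_1^3L_2^3\iint K_h^2\,dA_1dA_2\Big)\lesssim h^{-1}.
\end{equation}
The variable $L_1A_1([0,\tau))$ is square integrable by (A3). Let $\zeta_{ni}=E(\psi_{ij}+\psi_{ji}\mid\text{subject }i)$. The Hoeffding decomposition and \eqref{env} give, for each $\beta$,
\begin{equation}\label{hoef}
E\Big\|\Psi_n-E\psi_{12}-\frac1n\sum_i(\zeta_{ni}-E\zeta_{ni})\Big\|^2\lesssim\frac1{n^2h}=o(n^{-1}).
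\end{equation}
Thus $\|\Psi_n(\beta)-\Psi(\beta)\|\to0$ in probability. The derivative $\dot\Psi_n$ is a sum of statistics of the same form, with $Q$ or $W$ differentiated, so it converges to $\dot\Psi$ in the same way. Both convergences are uniform on $\cB$, because the Lipschitz constants are bounded by a multiple of the average of the $\Xi_{ij}$, which is $O_p(1)$.

We next show that $\beta_0$ is the only zero of $\Psi$ and that $\dot\Psi(\beta_0)\delta\ne0$ for $\delta\neq0$. As a function of $(u,v)$, each of $\Psi(\beta)$ and $\dot\Psi(\beta_0)\delta$ is the distribution function of a signed measure. It vanishes in $L_2$ if and only if its density vanishes almost everywhere.

\emph{Step 2: identification in Theorem~\ref{t1}.} Put $\delta=\beta_0-\beta$. By \eqref{gam},
\[
\gamma_1\alpha_0-\gamma_0\alpha_1=a(s)^2\kappa_t(\beta)g(s,t)P_s(C\ge t)^2\,\Cov_s\{X(s),e^{\delta\T Z(t)}\mid C\ge t\}.
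\]
Hence $\Psi(\beta_0)=0$. Conversely, if $\Psi(\beta)=0$, the right side vanishes for almost every $(s,t)$. By (A2), for almost every $s$ we can choose such $t_l\downarrow s$ with $E_s|Z(t_l)-Z(s+)|\to0$. Passing to the limit and using the last part of (A2) gives
\[
0=\Cov_s\{\delta\T X(s),e^{\delta\T Z(s+)}\}=\Cov_s\{\delta\T Z(s+),e^{\delta\T Z(s+)}\}.
\]
The covariance of a bounded variable with a strictly increasing function of itself is zero only if the variable is constant. Thus $\delta\T\Gamma\delta=0$, and $\delta=0$ by (A5).

Similarly, $\dot\Psi(\beta_0)\delta=0$ implies that, for almost every $(s,t)$ with $P_s(C\ge t)>0$,
\begin{equation}\label{lin}
\Cov_s\{X(s),\delta\T Z(t)\mid C\ge t\}=0 .
\end{equation}
The same limit gives $\Var_s\{\delta\T Z(s+)\}=0$, and again $\delta=0$.

\emph{Step 3: identification in Theorem~\ref{t2}.} Fix $s<c$ with $P_s(C\ge c)>0$, and suppress $s$. For $s<t<c$, we have $\alpha_k(t)=\int_t^c\gamma_k(t')dt'$ and $\gamma_0(t)>0$. With $\delta=\beta_0-\beta$, put
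\[
r(t)=\gamma_1(t)/\gamma_0(t)=\widetilde E\{fe^{\delta\T Z(t)}\}/\widetilde E\{e^{\delta\T Z(t)}\}.
\]
Then
\begin{equation}\label{qd}
(\gamma_1\alpha_0-\gamma_0\alpha_1)(t)=\gamma_0(t)\int_t^c\{r(t)-r(t')\}\gamma_0(t')\,dt' .
\end{equation}
At $\beta_0$ the function $r$ is constant, so $\Psi(\beta_0)=0$. Conversely, suppose that the right side of \eqref{qd} vanishes almost everywhere for some bounded function $r$. Then $\int_t^cr\gamma_0/\int_t^c\gamma_0$ is locally absolutely continuous, has derivative zero almost everywhere, and equals $r(t)$ almost everywhere. Thus $r$ is almost everywhere constant.

Let $\Psi(\beta)=0$. The constant is found by letting $t\downarrow s$ as in Step 2. For almost every $(s,c)$, this applies to all $\omega$ in a countable dense subset of $[-1,1]^p$. Since a moment generating function determines a measure with bounded support, for almost every $(s,t,c)$ there is a constant $k$ such that
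\begin{equation}\label{prop}
\widetilde E\{e^{\delta\T Z(t)}\mid X(s)\}=k\,\widetilde E\{e^{\delta\T Z(s+)}\mid X(s)\}.
\end{equation}
Suppose that $\delta\ne0$, and take such a triple from (A7). For $x\in[l_1,l_2]$ and either endpoint $l$, the quantity $|e^x-e^l|$ lies between $e^{l_1}|x-l|$ and $e^{l_2}|x-l|$. So the conditional mean of a variable in $[l_1,l_2]$ comes arbitrarily close to $l$ exactly when the conditional mean of its exponential comes arbitrarily close to $e^l$. The conditional expectation on the right of \eqref{prop} therefore has essential infimum $e^{l_1}$ and essential supremum $e^{l_2}$. The left side lies in $[e^{l_1},e^{l_2}]$, which forces $k\ge1$ and $k\le1$. With $k=1$, $\widetilde E\{\delta\T Z(t)\mid X(s)\}$ comes arbitrarily close to both endpoints, contrary to (A7).

Now let $\dot\Psi(\beta_0)\delta=0$ with $\delta\ne0$. Because $r$ is constant at $\beta_0$, the derivative of \eqref{qd} there in direction $-\delta$ is the same expression with $r(t)$ replaced by the covariance of $f$ and $\delta\T Z(t)$ under the reweighted law. The preceding argument gives
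\[
\widetilde E\{\delta\T Z(t)\mid X(s)\}=k+\widetilde E\{\delta\T Z(s+)\mid X(s)\}.
\]
The two endpoints force $k=0$, which again contradicts (A7).

In both cases $\Psi$ is continuous with a unique zero in the compact set $\cB$. The uniform convergence in Step 1 now shows that the estimators are consistent.

\emph{Step 4: bias at $\beta_0$.} Put $p_k(s,t)=a(s)E_s\{f(s)^kR^*(t)\}$. At $\beta_0$ and for $s<t$,
\[
\gamma_k(s,t)=p_k(s,t)\kappa_t(\beta_0)g(s,t),\qquad \alpha_k(s,t)=p_k(s,t)G(s,t),
\]
where $G=1$ in case \eqref{choice1} and $G(s,t)=\int_t^{t\vee c}\kappa_{t'}(\beta_0)g(s,t')dt'$ in case \eqref{choice2}. Therefore
\[
\begin{split}
E\psi_{12}(\beta_0)=\int_0^v\kappa_t(\beta_0)\iint_{s,s'<t}&K_h(s,s')\{p_1(s,t)p_0(s',t)-p_0(s,t)p_1(s',t)\}\\
&\times I(s\le u)g(s,t)G(s',t)\,\nu(ds)\nu(ds')\,dt .
\end{split}
\]
The expression in braces is bounded and antisymmetric in $(s,s')$. We may thus replace $I(s\le u)g(s,t)G(s',t)$ by its antisymmetric part. Within a cell, that part is bounded by a constant times the sum of the oscillations of $I(\cdot\le u)$, $g(\cdot,t)$ and $G(\cdot,t)$ on the portion of the cell below $t$. The cell $\{0\}$ contributes zero, and $\iint K_h\,d\nu\,d\nu=h$ on every other cell. By (A4), the oscillations have a bounded sum over the cells. Hence $\|E\psi_{12}(\beta_0)\|\lesssim h=o(n^{-1/2})$.

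\emph{Step 5: asymptotic normality.} Write $\gamma_k^u(s,t)=I(s\le u)\gamma_k(s,t)$. Dropping the subject index,
\[
\zeta_n=\iint I(s<t\le v)\Big[I(s\le u)\{f(s)\bar\alpha_0-\bar\alpha_1\}dW(t)+\{\overline{\gamma_1^u}-f(s)\overline{\gamma_0^u}\}Q(t)dt\Big]A(ds).
\]
Let $\zeta$ be the same expression without the bars, at $\beta_0$. It has mean $2\Psi(\beta_0)=0$. On $\{s<t\}$, the measure $E\{A(ds)dW(t)\}$ is absolutely continuous with respect to $\nu(ds)dt$. Consequently $\zeta_n\to\zeta$ almost surely at each value of the index. The envelope in \eqref{env} then gives $E\|\zeta_n-\zeta\|^2\to0$. Together with \eqref{hoef} and Step 4, this yields
\[
\Big\|\sqrt n\,\Psi_n(\beta_0)-n^{-1/2}\sum_i\zeta_i\Big\|=o_p(1).
\]
Write $\widehat\beta$ for either estimator, $\dot\Psi$ for $\dot\Psi(\beta_0)$, and $\langle\cdot,\cdot\rangle$ for the $L_2$ inner product taken column by column. The Gram matrix $D=\langle\dot\Psi,\dot\Psi\rangle$ is nonsingular by Steps 2 and 3. With probability tending to one, $\langle\dot\Psi_n(\widehat\beta),\Psi_n(\widehat\beta)\rangle=0$. By Step 1, $\Psi_n(\widehat\beta)=\Psi_n(\beta_0)+\{\dot\Psi+o_p(1)\}(\widehat\beta-\beta_0)$. It follows that
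\[
\sqrt n(\widehat\beta-\beta_0)=-D^{-1}n^{-1/2}\sum_i\langle\dot\Psi,\zeta_i\rangle+o_p(1),
\]
which is asymptotically normal with covariance $\Sigma=D^{-1}E\{\langle\dot\Psi,\zeta\rangle^{\otimes2}\}D^{-1}$.

To estimate $\Sigma$, use the sample average with $\dot\Psi_n(\widehat\beta)$ in place of $\dot\Psi$ and $\widehat\zeta_i=(n-1)^{-1}\sum_{j\ne i}(\psi_{ij}+\psi_{ji})(\widehat\beta)$ in place of $\zeta_i$. At $\beta_0$, the mean square distance between $\widehat\zeta_i$ and $\zeta_{ni}$ is $O\{(nh)^{-1}\}$ by \eqref{env}. Moving from $\beta_0$ to $\widehat\beta$ changes $\widehat\zeta_i$ by at most a multiple of $|\widehat\beta-\beta_0|(n-1)^{-1}\sum_{j\ne i}\Xi_{ij}$, and this average has a bounded second moment. Hence $n^{-1}\sum_i\|\widehat\zeta_i-\zeta_i\|^2=o_p(1)$, and the estimator of $\Sigma$ is consistent. \qed

\section*{Proof of Theorem \ref{t3}}

Since $E\{R(t)b(t)\}=0$, the compensator \eqref{obs} gives
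\begin{equation}\label{ident}
E(S^{\otimes2})=E\int_0^\tau Rb^{\otimes2}w^{-1}\lambda\,dt=\cI,\qquad
E\int_0^\tau bY\T e^{-\beta_0\T Y}dN=E\int_0^\tau Rbm\T\lambda\,dt=\cI .
\end{equation}
Suppose that $\delta\T\cI\delta=0$. For almost every $t$, $E\{\delta\T Z(t)\mid H(t)\}$ is then nonrandom on $\{C\ge t\}$. The anchors before $t$ and their values are functions of $H(t)$, so \eqref{lin} holds and $\delta=0$. Thus $\cI$ is nonsingular.

We next prove that $\widehat m$ and $\widehat w$ are consistent. Let $n_1$ and $n_2$ be the sizes of the two halves. Define a finite measure on histories by $\mathbb Q(\Delta)=E\int_0^\tau I\{H(t)\in\Delta\}R(t)\lambda(t)dt$. For a cell $\Delta$, let $\widehat T_0,\widehat T_1,\widehat T_2$ be $n_1^{-1}$ times the sums of $e^{-\widetilde\beta\T Y}$, $Ye^{-\widetilde\beta\T Y}$ and $e^{-2\widetilde\beta\T Y}$ over the first-half events in $\Delta$. With $\beta_0$ in place of $\widetilde\beta$, their expectations are, by \eqref{obs},
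\[
T_0=\mathbb Q(\Delta),\qquad T_1=\int_\Delta m\,d\mathbb Q,\qquad T_2=\int_\Delta w^{-1}d\mathbb Q,
\]
and their variances, summed over the cells, are $\lesssim EN(\tau)^2/n$. By the Cauchy--Schwarz inequality and Theorem~\ref{t1},
\[
\sum_{\Delta\in\cP_n}|\widehat T_k-T_k|=O_p\{(|\cP_n|/n)^{1/2}+|\widetilde\beta-\beta_0|\}=o_p(1),\qquad k=0,1,2.
\]
The functions $\widehat m$, $\widehat w$ and $1/\widehat w$ are uniformly bounded. In every cell, empty or not, $\widehat m\widehat T_0=\widehat T_1$. Hence
\[
T_0\,|\widehat m-T_1/T_0|\le|\widehat m|\,|\widehat T_0-T_0|+|\widehat T_1-T_1|
\]
whenever $T_0>0$, and the same bound holds for $1/\widehat w$ with $T_2$ in place of $T_1$. By the martingale convergence theorem, the cell averages $T_1/T_0$ and $T_2/T_0$ converge in $L_1(\mathbb Q)$ to $m$ and $1/w$. By boundedness, $\varepsilon=|\widehat m-m|+|\widehat w-w|$ satisfies $\int\varepsilon^2d\mathbb Q=o_p(1)$.

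Now condition on the first half, and let all sums run over the second. Let $\widehat b_i(t)$ be the factor that multiplies $e^{-\beta\T Y_i(t)}dN_i(t)$ in \eqref{score}, taken as zero if the risk set is empty. It is bounded and predictable in the joint filtration of the subjects, and $\sum_iR_i\widehat b_i=0$. With probability tending to one, $n_2^{-1}\sum_jR_j(\tau)\ge P(C\ge\tau)/2$. On this event,
\[
|\widehat b_i(t)-b_i(t)|\lesssim \varepsilon_i(t)+\frac1{n_2}\sum_jR_j(t)\varepsilon_j(t)+\Big|\frac1{n_2}\sum_jR_j(t)b_j(t)\Big| .
\]
The last sum has independent bounded terms with mean zero. Therefore
\begin{equation}\label{bhat}
E\Big\{\frac1{n_2}\sum_i\int_0^\tau R_i|\widehat b_i-b_i|^2\lambda\,dt\ \Big|\ \text{first half}\Big\}=o_p(1).
\end{equation}
The martingales $M_i$ are orthogonal, with predictable variations $d\langle M_i\rangle\lesssim R_i\lambda\,dt$. From \eqref{bhat},
\[
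S_n(\beta_0)=\sum_i\int_0^\tau\widehat b_i\,dM_i=\sum_i\int_0^\tau b_i\,dM_i+o_p(\sqrt n).
\]
Let $J_n(\beta)=\sum_i\int\widehat b_iY_i\T e^{-\beta\T Y_i}dN_i$ be the negative derivative of $S_n$. By \eqref{ident}, \eqref{bhat} and the law of large numbers, $J_n(\beta_0)/n_2\to\cI$ in probability. The second derivative of $S_n$ is $O_p(n)$ uniformly on $\cB$. Since $\widetilde\beta-\beta_0=O_p(n^{-1/2})$, the Newton step satisfies
\[
\widetilde\beta+J_n(\widetilde\beta)^{-1}S_n(\widetilde\beta)-\beta_0
=J_n(\widetilde\beta)^{-1}\{S_n(\beta_0)+O_p(1)\}
=\frac{\cI^{-1}}{n_2}\sum_i\int_0^\tau b_i\,dM_i+o_p(n^{-1/2}).
\]
Averaging over the two halves completes the proof. \qed

\section*{Proof of Theorem \ref{t4}}

\emph{Part (a).} We construct a covariate process that agrees with the recorded values and produces the given visit rates. The difficulty is that the absence of a visit is informative about the covariate. We offset this by moving a latent uniform variable along a suitable flow.

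Let $j$ index the types of visit that are to measure the covariate exactly. Write their compensators as $r_j(t,y)\pi_t(dy)dt$, so that $r_j=R\lambda e^{\beta\T y}$ for events. Choose a measurable function $q_t(u)$ of $(H(t),u)$ that maps the uniform distribution on $[0,1]$ to $\pi_t$. Put
\[
\ell_j(t,u)=r_j\{t,q_t(u)\},\qquad \ell=\sum_j\ell_j,\qquad \bar\ell(t)=\int_0^1\ell(t,u)\,du .
\]
Let $T_0=0$, and let $T_1<T_2<\cdots$ be the times of these visits. At each such $T_k$, use fresh randomization to draw $V_k$ from the conditional distribution of a uniform variable $u$ given that $q_{T_k}(u)$ equals the recorded value. Continue the sequence $(T_k,V_k)$ after $\tau$ by an independent unit Poisson process with uniform marks, and set $\ell=1$ and $\ell_j=0$ there. Let $\cG_t$ be generated by the record and these marked points up to time $t$. In this filtration, the points $(T_k,V_k)$ have compensator $\ell(t,u)\,du\,dt$, and those of type $j$ have compensator $\ell_j(t,u)\,du\,dt$.

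Fix $k\ge0$. For $T_k\le t\le T_{k+1}$, define $\Phi_t$ on $[0,1]$ by
\[
\frac{\partial}{\partial t}\Phi_t(x)=\int_0^{\Phi_t(x)}\{\bar\ell(t)-\ell(t,u)\}\,du,\qquad \Phi_{T_k}(x)=x .
\]
The right side is Lipschitz in $\Phi_t(x)$, uniformly in $t$, and vanishes at $0$ and $1$. Thus $\Phi_t$ is an increasing bi-Lipschitz bijection of $[0,1]$ determined by the history before $t$. Such maps preserve null sets. By Fubini's theorem, for almost every $x$, $\Phi_t(x)$ is a Lebesgue point of $\ell(t,\cdot)$ for almost every $t$. Dominated convergence, applied to the logarithm of the difference quotient of $\Phi_t$, then gives
\begin{equation}\label{jac}
\Phi_t'(x)=\exp\int_{T_k}^t\big[\bar\ell(s)-\ell\{s,\Phi_s(x)\}\big]ds\quad\text{for almost every }x.
\end{equation}

Define $\chi_k=\Phi_{T_{k+1}}^{-1}(V_{k+1})$. For bounded measurable $\varphi$, let
\[
\varphi_t=\int_0^1\varphi\{\Phi_t^{-1}(u)\}du=\int_0^1\varphi(x)\Phi_t'(x)dx .
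\]
By \eqref{jac}, $d\varphi_t/dt=-\int_0^1[\varphi\{\Phi_t^{-1}(u)\}-\varphi_t]\ell(t,u)du$. Consider the process that equals $\varphi_t$ on $[T_k,T_{k+1})$ and $\varphi(\chi_k)$ afterwards. Its jump at $T_{k+1}$ is $\varphi\{\Phi_{T_{k+1}}^{-1}(V_{k+1})\}-\varphi_{T_{k+1}}$, and the derivative just computed is the negative of the compensator rate of this jump. The process is therefore a bounded $\cG$-martingale from time $T_k$ on, with terminal value $\varphi(\chi_k)$. Two facts follow.
\begin{itemize}
\item[(i)] Given $\cG_{T_k}$, the variable $\chi_k$ is uniform. As $\chi_k$ is $\cG_{T_{k+1}}$-measurable, $\chi_k,\chi_{k+1},\ldots$ are independent uniform variables, independent of $\cG_{T_k}$.
\item[(ii)] Given $\cG_t$, on $\{T_k\le t<T_{k+1}\}$, the variable $\Phi_t(\chi_k)$ is uniform.
\end{itemize}

Set $Z^*(t)=q_t\{\Phi_t(\chi_k)\}$ for $T_k<t\le T_{k+1}\wedge\tau$. This is a measurable function of $H(t)$ and $\chi=(\chi_0,\chi_1,\ldots)$. At a visit $T_{k+1}$ it equals $q_{T_{k+1}}(V_{k+1})$, which is the recorded value. By (ii), its conditional distribution given $H(t)$ is $\pi_t$. For nonnegative $\varphi$, the $\cG$-compensator and then (ii) give
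\[
\begin{split}
&E\big[\varphi\{H(T_{k+1}),\chi_0,\ldots,\chi_k\}I(T_{k+1}\text{ is of type }j)\big]\\
&\qquad=E\int_{T_k}^{T_{k+1}}\!\!\int_0^1\varphi\{H(t),\chi_0,\ldots,\chi_{k-1},\Phi_t^{-1}(u)\}\,\ell_j(t,u)\,du\,dt\\
&\qquad=E\int_{T_k\wedge\tau}^{T_{k+1}\wedge\tau}\varphi\{H(t),\chi_0,\ldots,\chi_k\}\,r_j\{t,Z^*(t)\}\,dt .
\end{split}
\]
The first and last lines are expectations of $\cG_{T_{k+1}}$-measurable variables. By (i), their equality extends to functions $\varphi$ of the whole sequence $\chi$. Summing over $k$ shows that visits of type $j$ have intensity $r_j\{t,Z^*(t)\}$ in the filtration generated by $\chi$ and the record. For events this intensity is $R(t)\lambda(t)e^{\beta\T Z^*(t)}$, which proves (a).

\emph{Part (b).} For small $\eta$, define the following function of $H(t)$:
\[
\theta_\eta(t)=\frac{e^{-\eta\T\bar m(t)}-\int e^{-\eta\T y}\pi_t(dy)}{\int e^{-(\beta_0+\eta)\T y}\pi_t(dy)} .
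\]
Its first two derivatives in $\eta$ are uniformly bounded, and $\theta_\eta=\eta\T b+O(|\eta|^2)$. Thus $\varrho_\eta(t,y)=1+\theta_\eta(t)e^{-\beta_0\T y}$ lies in $[1/2,2]$ for small $\eta$. Let $P_\eta$ have density
\[
\Lambda_\eta=\prod_{\text{events }t}\varrho_\eta\{t,Y(t)\}\ \exp\Big\{-\int_0^\tau R(t)\theta_\eta(t)\lambda(t)dt\Big\}
\]
with respect to the true law. This is the stochastic exponential of $\int\theta_\eta\,dM$ at $\tau$. The event intensity is bounded, so $N(\tau)$ has all exponential moments and $E\Lambda_\eta=1$. Girsanov's theorem for marked point processes \citep[Chapter VIII]{bremaud} states that such a density multiplies the compensator of the events by $\varrho_\eta$ and leaves the intensities of the other types of visit unchanged. Under $P_\eta$, the events therefore have compensator
\[
R(t)\,\lambda(t)e^{-\eta\T\bar m(t)}\,e^{(\beta_0+\eta)\T y}\,\pi_t^\eta(dy)\,dt,\qquad
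\pi_t^\eta(dy)=e^{-\eta\T\{y-\bar m(t)\}}\varrho_\eta(t,y)\pi_t(dy).
\]
By the definition of $\theta_\eta$, each $\pi_t^\eta$ has total mass one. Part (a) shows that $P_\eta$ is generated by (M3) with coefficient $\beta_0+\eta$.

The map $\eta\mapsto\Lambda_\eta^{1/2}$ is continuously differentiable, with derivative bounded by a multiple of the square integrable variable $\{1+N(\tau)\}2^{N(\tau)/2}$. The family is thus differentiable in quadratic mean at zero. Its score is $S$, and its information is $\cI$ by \eqref{ident}. The local asymptotic minimax theorem \citep[Theorem 8.11]{vdv} gives \eqref{lam} for any family that is differentiable in quadratic mean with nonsingular information $\cI$. By Theorem~\ref{t3}, $\widehat\beta_E$ has influence function $\cI^{-1}S$, and Le Cam's third lemma shows that it is regular.

The bound is not a product of allowing inexact measurements. Suppose that all measurements are exact and that non-event visits have a bounded intensity. Their compensator $r\,\pi_t(dy)dt$ is the same under $P_\eta$, and $d\pi_t/d\pi_t^\eta$ is bounded, so the second statement of (a) applies. Moreover, the expectation of $|Z^*(t)-X(s)|$ under $P_\eta$, given an anchor at $s$, is at most a multiple of
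\[
\frac{E_s\{\Lambda_\eta\int|y-X(s)|\pi_t(dy)\}}{E_s\Lambda_\eta}
\le\frac{(E_s\Lambda_\eta^2)^{1/2}}{E_s\Lambda_\eta}\{E_s|Z(t)-X(s)|^2\}^{1/2}
\]
for almost every $t>s$. Hence (A2) holds under $P_\eta$ with $Z^*(s+)=X(s)$. So does (A5), because $\Lambda_\eta>0$.

\emph{Part (c).} Represent $P_\eta$ as in (a), and code the sequence $\chi$ as a single uniform variable on $[0,1)$. Fix an integer $k$ and numbers $\vartheta_0,\ldots,\vartheta_{k-1}\in[0,1)$. Let $J$ be uniform on $\{0,\ldots,k-1\}$ and independent of everything else, and record at baseline
\[
B=k^{-1}\big[J+\{(\chi+\vartheta_J)\bmod1\}\big].
\]
The variable $B$ is uniform, and (M3) still holds. Since $B$ determines $\chi$, the covariate $Z^*(t)$ is a function of the observed history. VAR therefore holds.

Now take $n$ subjects and average over independent uniform choices of the $\vartheta_j$. The variables $J_1,\ldots,J_n$ are distinct with probability at least $1-n^2/k$. Given distinct values, the variables $(\chi+\vartheta_J)\bmod 1$ of the $n$ subjects are independent, uniform, and independent of the rest of the records. The averaged law of the sample is thus within $n^2/k$, in total variation, of the $n$-fold product of $P_\eta\times\mathrm{Uniform}(0,1)$. Let $k\to\infty$. For a bounded loss, the supremum of the risk over these VAR mechanisms is at least the risk under the product law. Monotone convergence extends this to every nonnegative loss. The product family has the same score $S$, so the bound in (b) applies to it. \qed

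\begin{thebibliography}{99}\small
\bibitem[Andersen and Gill(1982)]{ag} Andersen, P. K., and Gill, R. D. (1982), ``Cox's Regression Model for Counting Processes: A Large Sample Study,'' \emph{The Annals of Statistics}, 10, 1100--1120.
\bibitem[Br\'emaud(1981)]{bremaud} Br\'emaud, P. (1981), \emph{Point Processes and Queues: Martingale Dynamics}, New York: Springer.
\bibitem[Cao et al.(2015)]{cao} Cao, H., Churpek, M. M., Zeng, D., and Fine, J. P. (2015), ``Analysis of the Proportional Hazards Model With Sparse Longitudinal Covariates,'' \emph{Journal of the American Statistical Association}, 110, 1187--1196.
\bibitem[Chamberlain(1987)]{cham87} Chamberlain, G. (1987), ``Asymptotic Efficiency in Estimation With Conditional Moment Restrictions,'' \emph{Journal of Econometrics}, 34, 305--334.
\bibitem[Chamberlain(1992)]{cham92} Chamberlain, G. (1992), ``Comment: Sequential Moment Restrictions in Panel Data,'' \emph{Journal of Business \& Economic Statistics}, 10, 20--26.
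\bibitem[D\'iaz(2026)]{diaz} D\'iaz, I. (2026), ``Longitudinal Causal Inference Under Informative Missingness Using the Self-Censoring Model,'' arXiv:2610.09234.
\bibitem[Gao et al.(2026)]{gao} Gao, Y., Yang, S., Varadhan, R., Redd, A., Apter, A. J., and Scharfstein, D. O. (2026), ``Sensitivity Analysis for Trials With Irregular and Informative Assessment Times: Marginal Mean Models and Sensitivity Parameter Selection,'' arXiv:2610.25454.
\bibitem[Huang and Wang(2000)]{huang} Huang, Y., and Wang, C. Y. (2000), ``Cox Regression With Accurate Covariates Unascertainable: A Nonparametric-Correction Approach,'' \emph{Journal of the American Statistical Association}, 95, 1209--1219.
\bibitem[Kresin and Schoenberg(2023)]{kresin} Kresin, C., and Schoenberg, F. (2023), ``Parametric Estimation of Spatial-Temporal Point Processes Using the Stoyan--Grabarnik Statistic,'' \emph{Annals of the Institute of Statistical Mathematics}, 75, 887--909.
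\bibitem[Li et al.(2016)]{li} Li, S., Sun, Y., Huang, C.-Y., Follmann, D. A., and Krause, R. (2016), ``Recurrent Event Data Analysis With Intermittently Observed Time-Varying Covariates,'' \emph{Statistics in Medicine}, 35, 3049--3065.
\bibitem[Li et al.(2023)]{limiao} Li, Y., Miao, W., Shpitser, I., and Tchetgen Tchetgen, E. J. (2023), ``A Self-Censoring Model for Multivariate Nonignorable Nonmonotone Missing Data,'' \emph{Biometrics}, 79; arXiv:2207.08535.
\bibitem[Lin et al.(2000)]{lin} Lin, D. Y., Wei, L. J., Yang, I., and Ying, Z. (2000), ``Semiparametric Regression for the Mean and Rate Functions of Recurrent Events,'' \emph{Journal of the Royal Statistical Society, Series B}, 62, 711--730.
\bibitem[Mullahy(1997)]{mullahy} Mullahy, J. (1997), ``Instrumental-Variable Estimation of Count Data Models: Applications to Models of Cigarette Smoking Behavior,'' \emph{The Review of Economics and Statistics}, 79, 586--593.
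\bibitem[Prentice(1982)]{prentice} Prentice, R. L. (1982), ``Covariate Measurement Errors and Parameter Estimation in a Failure Time Regression Model,'' \emph{Biometrika}, 69, 331--342.
\bibitem[Robins and Ritov(1997)]{robins} Robins, J. M., and Ritov, Y. (1997), ``Toward a Curse of Dimensionality Appropriate (CODA) Asymptotic Theory for Semi-Parametric Models,'' \emph{Statistics in Medicine}, 16, 285--319.
\bibitem[Schick(1986)]{schick} Schick, A. (1986), ``On Asymptotically Efficient Estimation in Semiparametric Models,'' \emph{The Annals of Statistics}, 14, 1139--1151.
\bibitem[Schlather et al.(2004)]{schlather} Schlather, M., Ribeiro, P. J., and Diggle, P. J. (2004), ``Detecting Dependence Between Marks and Locations of Marked Point Processes,'' \emph{Journal of the Royal Statistical Society, Series B}, 66, 79--93.
\bibitem[Smith et al.(2024)]{smith} Smith, B. B., Gao, Y., Yang, S., Varadhan, R., Apter, A. J., and Scharfstein, D. O. (2024), ``Semi-Parametric Sensitivity Analysis for Trials With Irregular and Informative Assessment Times,'' \emph{Biometrics}, 80; arXiv:2204.11979.
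\bibitem[Song(2017)]{song17} Song, X. (2017), ``An Improved Corrected Score Estimator for the Proportional Hazards Model With Time-Dependent Covariates Measured With Error at Informative Observation Times,'' \emph{Statistica Sinica}, 27, 1037--1057.
\bibitem[Song and Wang(2014)]{songwang} Song, X., and Wang, C.-Y. (2014), ``Proportional Hazards Model With Covariate Measurement Error and Instrumental Variables,'' \emph{Journal of the American Statistical Association}, 109, 1636--1646.
\bibitem[Stoyan and Grabarnik(1991)]{stoyan} Stoyan, D., and Grabarnik, P. (1991), ``Second-Order Characteristics for Stochastic Structures Connected With Gibbs Point Processes,'' \emph{Mathematische Nachrichten}, 151, 95--100.
\bibitem[Sun et al.(2021)]{sun} Sun, Y., McCulloch, C. E., Marr, K. A., and Huang, C.-Y. (2021), ``Recurrent Events Analysis With Data Collected at Informative Clinical Visits in Electronic Health Records,'' \emph{Journal of the American Statistical Association}, 116, 594--604; arXiv:2004.12234.
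\bibitem[Tsiatis and Davidian(2004)]{tsiatis} Tsiatis, A. A., and Davidian, M. (2004), ``Joint Modeling of Longitudinal and Time-to-Event Data: An Overview,'' \emph{Statistica Sinica}, 14, 809--834.
\bibitem[van der Vaart(1998)]{vdv} van der Vaart, A. W. (1998), \emph{Asymptotic Statistics}, Cambridge: Cambridge University Press.
\bibitem[Wang et al.(2014)]{wang} Wang, S., Shao, J., and Kim, J. K. (2014), ``An Instrumental Variable Approach for Identification and Estimation With Nonignorable Nonresponse,'' \emph{Statistica Sinica}, 24, 1097--1116.
\bibitem[Wooldridge(1997)]{wooldridge} Wooldridge, J. M. (1997), ``Multiplicative Panel Data Models Without the Strict Exogeneity Assumption,'' \emph{Econometric Theory}, 13, 667--678.
\bibitem[Yang et al.(2026)]{yang} Yang, C.-H., Shi, X., and Mukherjee, B. (2026), ``Joint Modeling of Longitudinal EHR Data With Shared Random Effects for Informative Visiting and Observation Processes,'' arXiv:2602.15374.
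\bibitem[Yiu and Su(2023)]{yiu} Yiu, S., and Su, L. (2023), ``Accommodating Informative Visit Times for Analysing Irregular Longitudinal Data: A Sensitivity Analysis Approach With Balancing Weights Estimators,'' arXiv:2305.16018.
\end{thebibliography}
\end{document}
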